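\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Energy}{\mathrm{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}

\begin{document}

\title[Width and extinction without minimal surfaces]
{The width estimate and finite extinction for the Ricci flow without minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 58E20, 58E05}
\keywords{Ricci flow, finite extinction, width, $\alpha$--harmonic maps}

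\begin{abstract}
We give a short proof of the Colding--Minicozzi estimate for the width under the Ricci flow, and hence of finite time extinction for $3$--manifolds with no aspherical summands. No minimal surface is constructed and no bubbling is analyzed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the estimate of Colding and Minicozzi, \cite{CM1}, for the rate of change of the width of a $3$--manifold under the Ricci flow. The reason to expect such an estimate is simple. The width ought to be the total area of some minimal $2$--spheres, and the Gauss--Bonnet theorem controls how the flow changes the area of a minimal sphere. Arguments of this kind go back to Hamilton; see section 11 of \cite{Ha}. The difficulty is that the energy does not satisfy the Palais--Smale condition. One has to find sweep--outs for which every almost maximal slice is close to a union of minimal spheres, with nothing lost in the necks that join them. The complete proof, in \cite{CM2}, rests on harmonic replacement, a convexity estimate for the energy, a bubble compactness theorem for almost harmonic maps, and the equality of the widths defined by area and by energy. Perelman's earlier proof of finite extinction, \cite{Pe2}, uses a different width and needs least area disks and a regularized curve shortening flow. That is the proof followed in \cite{MT} and in the recent formalization \cite{QLKC}.

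We will instead prove the estimate for a perturbed energy that does satisfy the Palais--Smale condition. The perturbation is removed only at the end, in an inequality between real numbers, so we never need to know what happens to the critical points.

Let $M^3$ be a closed connected $3$--manifold and let $g(t)$ be a smooth solution on $M$ of
\begin{equation}\label{e:flow}
\partial_t g=-2\,\Ric\,.
\end{equation}
Until Section \ref{s:surgery} we assume that $M$ is non--aspherical, that is, its universal cover is not contractible. It follows that $\pi_3(M)\ne0$. Indeed, a compact universal cover is a homotopy $3$--sphere. A non--compact one is homotopy equivalent to a simply connected $2$--complex, hence to a non--empty wedge of $2$--spheres, in which the Hopf map is essential.

A \emph{sweep--out} is a continuous path $s\mapsto\gamma_s$ from $[0,1]$ to $C^0\cap W^{1,2}(\Sp^2,M)$ for which $\gamma_0$ and $\gamma_1$ are constant maps. It induces a map from $\Sp^3$ to $M$, and we call it \emph{nontrivial} if this map is not null--homotopic. Fix a nontrivial sweep--out $\beta$ and let $[\beta]$ be its homotopy class.\footnote{Nontriviality says that $\beta$ cannot be deformed to a path of constant maps. It does not matter below whether homotopies are required to fix the two ends.} The \emph{width} is
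\begin{equation}\label{e:width}
W(g)=\inf_{\gamma\in[\beta]}\,\max_{s\in[0,1]}\Energy(\gamma_s)\,,
\qquad\text{where}\quad \Energy(u)=\frac12\int_{\Sp^2}|du|^2\,.
\end{equation}
Write $R_{\min}(t)$ for the minimum of the scalar curvature $R$ of $g(t)$, and choose any $C>0$ with $R_{\min}(0)\ge-3/(2C)$. The following is theorem 1.1 of \cite{CM1}. There $M$ is taken to be prime and orientable, which will not be needed.

\begin{theorem}\label{t:main}
If $M^3$ is closed and non--aspherical and $g(t)$ solves \eqref{e:flow}, then
\begin{equation}\label{e:main}
\frac{d}{dt}\,W(g(t))\le-4\pi-\frac{R_{\min}(t)}{2}\,W(g(t))
\le-4\pi+\frac{3}{4(t+C)}\,W(g(t))\,,
\end{equation}
where the derivative is the limsup of forward difference quotients. In particular, the solution lasts only a finite time.
\end{theorem}

The last assertion follows at once from \eqref{e:main}. Since the metrics vary continuously, so does the width, and thus \eqref{e:main} implies that
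\begin{equation}\label{e:mono}
(t+C)^{-3/4}\,W(g(t))+16\pi\,(t+C)^{1/4}
\end{equation}
is non--increasing. The first term is non--negative and the second tends to infinity, so $t$ is bounded in terms of $C$ and $W(g(0))$. The same monotonicity gives extinction when surgery is allowed, as we show in Section \ref{s:surgery}.

\begin{corollary}\label{c:main}
If no prime factor of a closed orientable $3$--manifold is aspherical, then the Ricci flow with surgery starting from any metric on it is extinct after a finite time.
\end{corollary}

Our perturbed energy is the $\alpha$--energy of Sacks and Uhlenbeck, \cite{SaU}. We keep $\alpha$ fixed and take the domain to be a sphere of large radius. Two inequalities are proved for each individual critical point. The first is a substitute for the Gauss--Bonnet theorem, with the constant $4\pi$ and no error term. The second bounds the failure of conformality by the rate at which the perturbed energy drops as the radius grows, times a logarithm. Hence, if we \emph{inflate the domain while the Ricci flow runs}, then the resulting drop in energy pays for the failure of conformality.

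Several ideas here have earlier sources. Using monotonicity in a parameter to control a perturbation is due to Struwe, \cite{St1}, and our time--dependent radius is a variant of his device. The closest earlier work is that of Lamm, \cite{La}, who combined Struwe's argument with Hopf differential estimates and a blow--up analysis to prove the energy identity for min--max sequences of $\alpha$--harmonic maps. (For general sequences that identity is false, \cite{LW}.) Our first inequality comes from the Bochner formula and a refined Kato inequality, a combination used for regularity questions by Okayasu, \cite{Ok}, Gastel, \cite{Ga}, and Mazowiecka and Mi\'skiewicz, \cite{MM}. The comparison of sweep--outs at nearby times follows the pattern of \cite{CM1}, and the treatment of surgery follows \cite{Pe2}.

Beyond elementary facts, the proof of Theorem \ref{t:main} quotes only the following, each stated where it is used: the Palais--Smale condition and smoothness of critical points for one fixed $\alpha>1$, the standard deformation lemma, the Hartman--Wintner lemma, and the weak type $(1,1)$ inequality of Calder\'on and Zygmund.

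\section{Upper bounds for the rate of change of energy of $\alpha$--harmonic $2$--spheres}\label{s:crit}

Fix once and for all an $\alpha\in(1,2)$ that is close to one; its value plays no role in this section. Constants called $c$ depend only on $\alpha$. Integrals are over the unit sphere $\Sp^2$ unless otherwise indicated.

For $0<\epsilon\le1/2$ and a map $u:\Sp^2\to(M,g)$ with energy density $e=\frac12|du|^2$, set
\begin{equation}\label{e:Eeps}
\Energy_\epsilon(u)=\int F\,,\qquad F=\frac{(1+\epsilon e)^\alpha-1}{\alpha\,\epsilon}\,.
\end{equation}
Up to additive and multiplicative constants, this is the $\alpha$--energy $\int(1+|du|^2)^\alpha$ on the sphere of radius $\sqrt{2/\epsilon}$. As a function of $e$, $F$ is strictly convex, $F\ge e$, and $F\to e$ locally uniformly as $\epsilon\to0$. Put
\begin{equation}\label{e:wp}
w=\partial_eF=(1+\epsilon e)^{\alpha-1}\ge1\,,\qquad p=\epsilon\,\partial_\epsilon F=we-F\,.
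\end{equation}
We will use that
\begin{equation}\label{e:elem}
0\le p\le we\le\alpha F\qquad\text{and}\qquad we\le\max\{2/\epsilon\,,\,c\,p\}\,.
\end{equation}
The first chain follows from convexity and the identity $\alpha F-we=(w-1)/\epsilon$. For the second inequality, $we\le2/\epsilon$ when $\epsilon e\le1$. When $\epsilon e\ge1$, the ratio $p/(we)$ is bounded away from zero, since it is a positive continuous function of $\epsilon e$ that tends to $1-1/\alpha$ at infinity.

Let $v_1,v_2$ be an orthonormal frame on $\Sp^2$, let $u_i=du(v_i)$, and let $\tau$ be the trace of $\nabla du$. We say that $u$ is \emph{$\alpha$--harmonic} if it is a smooth critical point of $\Energy_\epsilon$. This means that $\dv(w\,du)=0$ or, equivalently,
\begin{equation}\label{e:EL}
\tau=-k\,du(\nabla e)\,,\qquad\text{where}\quad k=\frac{\partial_ew}{w}>0\,.
\end{equation}

At a given point we can choose $v_1,v_2$ and an orthonormal frame $n_1,n_2,n_3$ for $M$ so that
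\[
u_1=\sqrt{e+q}\;n_1\,,\qquad u_2=\sqrt{e-q}\;n_2\,,\qquad 0\le q\le e\,.
\]
The function $q$ vanishes exactly where $u$ is weakly conformal. Let $K_{ij}$ be the sectional curvature of the plane spanned by $n_i$ and $n_j$, and set
\[
\kappa=\langle\mathrm{Rm}(u_1,u_2)u_2,u_1\rangle=(e^2-q^2)\,K_{12}\,.
\]
We take $\kappa/e$ to be zero where $e=0$. Since $R=2(K_{12}+K_{13}+K_{23})$, if all sectional curvatures are at most $\Lambda$ in absolute value, then
\begin{equation}\label{e:ric}
\sum_{i=1}^2\Ric(u_i,u_i)=\frac{R}{2}\,e+e\,K_{12}+q\,(K_{13}-K_{23})
\ge\frac{R}{2}\,e+\frac{\kappa}{e}-3\Lambda\,q\,.
\end{equation}
The next two lemmas deal with the last two terms in \eqref{e:ric}. The first of them takes the place of the Gauss--Bonnet theorem.

\begin{lemma}\label{l:GB}
If $u:\Sp^2\to M$ is $\alpha$--harmonic and not constant, then
\begin{equation}\label{e:GB}
\int w\,\frac{\kappa}{e}\ge4\pi\,.
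\end{equation}
\end{lemma}

\begin{proof}
The Bochner formula for an arbitrary smooth map from $\Sp^2$ is
\[
\Delta e=|\nabla du|^2+\sum_j\langle\nabla_{v_j}\tau,u_j\rangle+2e-2\kappa\,.
\]
Let $B$ be the trace--free part of $\nabla du$, so that $|\nabla du|^2=|B|^2+\frac12|\tau|^2$. In terms of the vector field $Y=\nabla e-\sum_j\langle\tau,u_j\rangle\,v_j$, the formula reads
\begin{equation}\label{e:boch}
\dv Y=|B|^2-\frac12\,|\tau|^2+2(e-\kappa)\,.
\end{equation}
Set $Q=\langle Y,\nabla e\rangle$. By \eqref{e:EL}, $Q=|\nabla e|^2+k\,|du(\nabla e)|^2$. We claim that
\begin{equation}\label{e:kato}
|\tau|^2\le k\,Q\qquad\text{and}\qquad Q\le e\,|B|^2\,.
\end{equation}
The first inequality is immediate from \eqref{e:EL}. For the second, differentiating $e$ in the direction $\nabla e$ gives
\[
|\nabla e|^2=\sum_j\langle B(\nabla e,v_j),u_j\rangle+\frac12\,\langle\tau,du(\nabla e)\rangle\,.
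\]
As $B$ is symmetric and trace--free in two dimensions, $\sum_j|B(v,v_j)|^2=\frac12|B|^2|v|^2$ for every $v$. Thus \eqref{e:EL} and the Cauchy--Schwarz inequality give
\[
|\nabla e|^2+\frac k2\,|du(\nabla e)|^2\le\sqrt e\;|B|\,|\nabla e|\,.
\]
The square of the left side is at least $|\nabla e|^2\,Q$. This proves the claim, since $Q=0$ wherever $\nabla e=0$.

Using $\nabla w=k\,w\,\nabla e$, \eqref{e:boch}, and \eqref{e:kato}, we get for each $\delta>0$ that
\[
\dv\left(\frac{w\,Y}{e+\delta}\right)
=\frac{w}{e+\delta}\left[\dv Y+k\,Q-\frac{Q}{e+\delta}\right]
\ge\frac{2\,w\,(e-\kappa)}{e+\delta}\,.
\]
Integrating over $\Sp^2$ and using $w\ge1$ gives
\begin{equation}\label{e:GBdelta}
\int\frac{w\,\kappa}{e+\delta}\ge\int\frac{e}{e+\delta}\,.
\end{equation}

It remains to see that $e>0$ almost everywhere. Regard $M$ as a submanifold of some $\RR^m$. Since $u$ is smooth, \eqref{e:EL} shows that $|\Delta u|$ is bounded by a constant times $|du|$. The Hartman--Wintner lemma says that a $C^2$ map from a connected surface to $\RR^m$ with this property is either constant or has a differential with isolated zeros; see \cite{HW} and section 2.6 of \cite{Jo}. Finally, $|\kappa|\le\Lambda e^2$, so dominated convergence lets us send $\delta\to0$ in \eqref{e:GBdelta}. The right side tends to $\Area(\Sp^2)=4\pi$.
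\end{proof}

The second lemma is a quantitative form of Hopf's observation that harmonic $2$--spheres are conformal.

\begin{lemma}\label{l:hopf}
There is a constant $c_0$, depending only on $\alpha$, so that every $\alpha$--harmonic map $u:\Sp^2\to M$ satisfies
\begin{equation}\label{e:hopf}
\int(wq+p)\le4\pi\epsilon+c_0\,\log(1/\epsilon)\int p\,.
\end{equation}
\end{lemma}

\begin{proof}
In a stereographic coordinate $z$, the round metric is $\sigma|dz|^2$ with $\sigma=4(1+|z|^2)^{-2}$. Extend $g$ complex bilinearly and set $\Phi=2w\,\langle u_z,u_z\rangle$. Then
\[
|\Phi|=\sigma\,wq\,,\qquad 2\,\langle u_z,u_{\bar z}\rangle=\sigma\,e\,,
\]
and \eqref{e:EL} becomes $2w\,\nabla_{\bar z}u_z=-w_{\bar z}\,u_z-w_z\,u_{\bar z}$. Since $p_z=e\,w_z$ by \eqref{e:wp}, we get
\[
\Phi_{\bar z}=-\sigma\,e\,w_z=-\sigma\,p_z=-(\sigma p)_z+\sigma_z\,p\,.
\]
The functions $\Phi$ and $\sigma p$ and their first derivatives are $O(|z|^{-4})$ at infinity. Hence Cauchy's formula $\Phi=\frac{1}{\pi z}*\Phi_{\bar z}$ and an integration by parts give
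\begin{equation}\label{e:cauchy}
\Phi=\mathrm{p.v.}\,\frac{1}{\pi z^2}*(\sigma p)+\frac{1}{\pi z}*(\sigma_z\,p)\,.
\end{equation}
Both $\sigma p$ and $\sigma_zp$ have norm at most $\int p$ in $L^1(\CC)$, because $|\sigma_z|\le\sigma$.

The Calder\'on--Zygmund inequality (chapter II of \cite{S}) says that, for $f\in L^1(\CC)$ and $\mu>0$, the set where $|\mathrm{p.v.}\,z^{-2}*f|>\mu$ has measure at most a universal constant times $\|f\|_{L^1}/\mu$. On the unit disk the same bound holds for $z^{-1}*f$, since convolution with $z^{-1}$ is bounded from $L^1(\CC)$ to $L^1$ of the disk. The unit disk is a hemisphere, and $1\le\sigma\le4$ there. Applying \eqref{e:cauchy} to each of two opposite hemispheres, we conclude that
\begin{equation}\label{e:weak}
\Area\,\{x\in\Sp^2\,:\,wq>\mu\}\le\frac{c}{\mu}\int p\,.
\end{equation}
Since $q\le e$, \eqref{e:elem} gives $wq\le\min\{wq,2/\epsilon\}+c\,p$. Using the trivial bound $4\pi$ for $\mu\le\epsilon$, and \eqref{e:weak} for larger $\mu$, we have
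\[
\int\min\{wq,2/\epsilon\}=\int_0^{2/\epsilon}\Area\,\{wq>\mu\}\,d\mu
\le4\pi\epsilon+c\,\log(2/\epsilon^2)\int p\,.
\]
The lemma follows because $\epsilon\le1/2$.
\end{proof}

Suppose now that $g(t)$ solves \eqref{e:flow} on $[t_0,t_1]$, and let $\Lambda$ bound the absolute values of its sectional curvatures there. Given $0<\epsilon_0\le1/2$, define $\epsilon(t)\in(0,\epsilon_0]$ by
\begin{equation}\label{e:epst}
\log\frac{1}{\epsilon(t)}=\exp\big(3c_0\Lambda\,(t-t_0)\big)\,\log\frac{1}{\epsilon_0}\,,
\end{equation}
so that $\epsilon'/\epsilon=-3c_0\Lambda\log(1/\epsilon)$. Let $\cE_t$ be the energy $\Energy_{\epsilon(t)}$ computed with the metric $g(t)$. For any fixed $u\in W^{1,2\alpha}(\Sp^2,M)$, \eqref{e:flow} and \eqref{e:wp} give
\begin{equation}\label{e:dE}
\partial_t\cE_t(u)=-\int w\sum_{i=1}^2\Ric(u_i,u_i)-3c_0\Lambda\,\log(1/\epsilon)\int p\,.
\end{equation}

\begin{proposition}\label{p:rate}
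If $t\in[t_0,t_1]$ and $u$ is a smooth non--constant critical point of $\cE_t$, then
\begin{equation}\label{e:rate}
\partial_t\cE_t(u)\le-4\pi+12\pi\Lambda\,\epsilon_0-\frac{R_{\min}(t)}{2}\,\cE_t(u)\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\int we=\cE_t(u)+\int p$ and $R_{\min}\ge-6\Lambda$. Therefore \eqref{e:ric} and Lemma \ref{l:GB} give
\[
-\int w\sum_{i=1}^2\Ric(u_i,u_i)\le-4\pi-\frac{R_{\min}(t)}{2}\,\cE_t(u)+3\Lambda\int(wq+p)\,.
\]
Substitute this in \eqref{e:dE} and apply Lemma \ref{l:hopf}. The two terms containing $\log(1/\epsilon)$ cancel.
\end{proof}

\section{Extinction in finite time}\label{s:ext}

We first recall the critical point theory that we need. The space $X=W^{1,2\alpha}(\Sp^2,M)$ embeds continuously in $C^0\cap W^{1,2}$ and does not depend on $g$ or $\epsilon$. By theorem 2.1 and proposition 2.3 of \cite{SaU}, it is a complete Finsler manifold on which $\Energy_\epsilon$ is $C^2$ and satisfies the Palais--Smale condition, and the critical points of $\Energy_\epsilon$ are smooth.\footnote{We took $\alpha$ close to one because smoothness is then obtained by treating the right side of \eqref{e:EL} as a small perturbation of the Laplacian. That term is at most $2(\alpha-1)|\nabla du|$ for all $\epsilon$ and $g$, so a single $\alpha$ serves for all of them.} The deformation lemma for such functionals (see \cite{Pa}, or theorem II.3.11 of \cite{St2}) then gives the following.

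\begin{proposition}\label{p:def}
Fix $g$, $\epsilon$, and $\omega>0$. The set $Z\subset X$ of critical points of $\Energy_\epsilon$ with value $\omega$ is compact and consists of smooth maps. For each open set $U\supset Z$, there are $\delta>0$ and a homotopy $\eta_r:X\to X$, $0\le r\le1$, that starts at the identity, fixes the constant maps, does not increase $\Energy_\epsilon$, and satisfies
\begin{equation}\label{e:def}
\eta_1\big(\{\Energy_\epsilon<\omega+\delta\}\big)\subset U\cup\{\Energy_\epsilon<\omega-\delta\}\,.
\end{equation}
\end{proposition}

Define $W_\epsilon(g)$ as in \eqref{e:width}, with $\Energy_\epsilon$ in place of $\Energy$ and using only those $\gamma\in[\beta]$ that are continuous paths in $X$.

\begin{lemma}\label{l:approx}
For each metric $g$, we have $0<W_\epsilon(g)<\infty$ and $\lim_{\epsilon\to0}W_\epsilon(g)=W(g)$.
\end{lemma}

\begin{proof}
Since $F\ge e$, we have $W_\epsilon\ge W$. For the other direction, embed $M$ in $\RR^m$, let $\Pi$ be the nearest point projection to $M$, and let $H_r$ be the linear heat semigroup of $\Sp^2$. This semigroup fixes constants and is strongly continuous on $C^0\cap W^{1,2}(\Sp^2,\RR^m)$. Given $\gamma\in[\beta]$, the maps $\gamma^r_s=\Pi\circ H_r\gamma_s$ are thus defined for small $r\ge0$ and depend continuously on $(r,s)$ in $C^0\cap W^{1,2}$. Hence $\gamma^r\in[\beta]$. For $r>0$ the path $\gamma^r$ is continuous in $C^1$, so $W_\epsilon$ is finite and
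\[
\limsup_{\epsilon\to0}W_\epsilon(g)\le\max_s\Energy(\gamma^r_s)\,.
\]
Letting $r\to0$ and then taking the infimum over $\gamma$ shows that $W_\epsilon\to W$.

Suppose that $W_\epsilon(g)=0$ for some $\epsilon$. Since $F\ge\epsilon^{\alpha-1}e^\alpha/\alpha$ and $2\alpha>2$, Morrey's inequality gives a $\gamma\in[\beta]$ whose slices all have diameter less than the injectivity radius of $M$. Fix $x_0\in\Sp^2$ and contract each $\gamma_s$ to the point $\gamma_s(x_0)$ along shortest geodesics. This deforms the induced map from $\Sp^3$ to one that factors through $[0,1]$, contradicting that $\beta$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix an interval $[t_0,t_1]$ on which the flow is defined. Let $\Lambda$, $\epsilon_0$, $\epsilon(t)$, and $\cE_t$ be as in \eqref{e:epst}, and set $\cW(t)=W_{\epsilon(t)}(g(t))$.

By \eqref{e:dE} and \eqref{e:elem}, there is a constant $L$, which may depend on $\epsilon_0$, with $|\partial_t\cE_t|\le L\,\cE_t$ on $[t_0,t_1]\times X$. Consequently,
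\begin{equation}\label{e:lip}
\cE_{t'}\le\exp(L\,|t'-t|)\,\cE_t\,,
\end{equation}
and $\cW$ is continuous. Moreover, $\partial_t\cE_t(u)$ is continuous on $[t_0,t_1]\times X$, since the integrands in \eqref{e:dE} are continuous functions of $(t,u,du)$ that grow at most like $|du|^{2\alpha}$.

The main claim is that, for $t\in[t_0,t_1)$,
\begin{equation}\label{e:claim}
\limsup_{h\downarrow0}\frac{\cW(t+h)-\cW(t)}{h}
\le-4\pi+12\pi\Lambda\,\epsilon_0-\frac{R_{\min}(t)}{2}\,\cW(t)\,.
\end{equation}
To prove it, fix $t$, put $\omega=\cW(t)$, and let $a$ be any number larger than the right side of \eqref{e:claim}. Let $Z$ be the set of critical points of $\cE_t$ with value $\omega$. None of these is constant, because $\omega>0$ by Lemma \ref{l:approx}. Thus $\partial_t\cE_t<a$ on $Z$ by Proposition \ref{p:rate}. Since $Z$ is compact, there are an open set $U\supset Z$ and an $\bar h>0$ so that this inequality holds on $[t,t+\bar h]\times U$. Hence
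\begin{equation}\label{e:onU}
\cE_{t+h}(u)\le\cE_t(u)+a\,h\qquad\text{for $u\in U$ and $0\le h\le\bar h$}\,.
\end{equation}

Let $\delta$ and $\eta_r$ be given by Proposition \ref{p:def} for $\cE_t$ and this $U$. For $0<\delta'<\delta$, choose a path $\gamma\in[\beta]$, continuous in $X$, with $\max_s\cE_t(\gamma_s)<\omega+\delta'$. The sweep--out $\eta_1\circ\gamma$ is in $[\beta]$ and satisfies the same bound. Each of its slices either lies in $U$, where we use \eqref{e:onU}, or has $\cE_t<\omega-\delta$, where we use \eqref{e:lip}. Letting $\delta'\to0$, we get for $0<h\le\bar h$ that
\[
\cW(t+h)\le\max\big\{\,\omega+a\,h\,,\ \exp(Lh)\,(\omega-\delta)\,\big\}\,.
\]
For small $h$ the first entry is the larger one. This proves \eqref{e:claim}.

Next set $I(t)=\exp\big(\frac12\int_{t_0}^tR_{\min}\big)$. A continuous function whose upper right derivative is non--positive is non--increasing, so \eqref{e:claim} integrates to
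\[
I(t)\,\cW(t)\le\cW(t_0)-(4\pi-12\pi\Lambda\,\epsilon_0)\int_{t_0}^tI\,.
\]
Now let $\epsilon_0\to0$. Since $\epsilon(t)\le\epsilon_0$, Lemma \ref{l:approx} applies at both times and gives
\begin{equation}\label{e:int}
I(t)\,W(g(t))\le W(g(t_0))-4\pi\int_{t_0}^tI\,.
\end{equation}
As $I(t_0)=1$ and $I'(t_0)=R_{\min}(t_0)/2$, letting $t\downarrow t_0$ in \eqref{e:int} gives the first inequality in \eqref{e:main} at the arbitrary time $t_0$.

Finally, $\partial_tR=\Delta R+2|\Ric|^2\ge\Delta R+\frac23R^2$ under the flow. Comparing with the solution $-3/(2(t+C))$ of $y'=\frac23y^2$, the maximum principle gives
\begin{equation}\label{e:scalar}
R_{\min}(t)\ge-\frac{3}{2(t+C)}\,.
\end{equation}
This is the second inequality in \eqref{e:main}. The bound on the time of existence was deduced from \eqref{e:mono}.
\end{proof}

\begin{remark}
We did not use that $W(g)>0$. This is in fact a consequence, since \eqref{e:int} is impossible when $W(g(t_0))=0$ and $t>t_0$. On the other hand, the argument does not show that the width is realized by minimal spheres, as is proved in \cite{CM2}.
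\end{remark}

\section{Surgery and the reducible case}\label{s:surgery}

Here we deduce Corollary \ref{c:main}, along the lines of 1.3--1.5 in \cite{Pe2}. The flow with surgery is the one constructed in \cite{Pe1}. We use the following properties of the construction; see \cite{Pe1}, 1.3 and 1.4 of \cite{Pe2}, and chapters 15 and 18 of \cite{MT}.
\begin{enumerate}
\item[(1)] A bounded time interval contains only finitely many surgery times. At such a time, each component $N$ is cut along finitely many disjoint $2$--spheres (possibly none), the boundaries are capped off by balls, and some of the resulting closed manifolds are discarded. We call those that remain the \emph{descendants} of $N$.
\item[(2)] The lower bound \eqref{e:scalar} is preserved by surgery.
\item[(3)] Suppose that, at a surgery time $T$, every cutting sphere in $N$ bounds a ball and $N'$ is a descendant diffeomorphic to $N$. Then, given $\xi>0$, for all $t<T$ close enough to $T$ there is a $(1+\xi)$--Lipschitz homotopy equivalence from $(N,g(t))$ to $(N',g(T))$.
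\end{enumerate}
The maps in (3) can be taken to be smooth, since smoothing increases the Lipschitz constant by as little as we like.

\begin{proof}[Proof of Corollary \ref{c:main}]
By the theorem of Kneser and Milnor on prime decompositions, \cite{Mi}, each component $N$ at each time is either $\Sp^3$ or the connected sum of some number $n(N)\ge1$ of the prime factors of the initial manifold. In particular, $N$ is non--aspherical. Namely, if two of its factors are not simply connected, then $\pi_2(N)\ne0$; otherwise $N$ is homotopy equivalent to $\Sp^3$ or to one of its factors.

Consider the sum of $2\,n(N)-1$ over all components other than $3$--spheres. This non--negative integer never increases. It drops whenever we cut along a sphere that does not bound a ball, and whenever we discard a component other than $\Sp^3$. Hence, after some time $T_0$, every cutting sphere bounds a ball and only $3$--spheres are discarded.

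Suppose that the flow is not extinct at a time $T>T_0$. Then there is a chain of components $N_t$, $T_0\le t\le T$, that are all diffeomorphic and that passes to a descendant at each surgery. Indeed, if some component at time $T_0$ is not $\Sp^3$, then it has a descendant diffeomorphic to itself at every later time. If all components at time $T_0$ are $3$--spheres, then so are all later ones, and we trace any component at time $T$ backwards.

Let $\underline W(t)$ be the infimum of the widths of $(N_t,g(t))$ over all nontrivial classes of sweep--outs, and set
\[
\Psi(t)=(t+C)^{-3/4}\,\underline W(t)+16\pi\,(t+C)^{1/4}\,.
\]
By the first inequality in \eqref{e:main} and (2), the quantity \eqref{e:mono} is non--increasing between surgery times for each class. Hence so is the infimum $\Psi$. Composition with a map as in (3) takes nontrivial sweep--outs to nontrivial sweep--outs and multiplies energies by at most $(1+\xi)^2$. Therefore $\Psi$ does not jump up at a surgery time, and so
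\[
16\pi\,(T+C)^{1/4}\le\Psi(T)\le\Psi(T_0)\,.
\]
There are only finitely many components at time $T_0$, so the right side is bounded independently of $T$. This bounds $T$.
\end{proof}

\begin{thebibliography}{QLKC}

\bibitem[CM1]{CM1} T.~H. Colding and W.~P. Minicozzi II, \emph{Estimates for the extinction time for the Ricci flow on certain $3$--manifolds and a question of Perelman}, J. Amer. Math. Soc. 18 (2005), 561--569.

\bibitem[CM2]{CM2} T.~H. Colding and W.~P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008), 2537--2586.

\bibitem[Ga]{Ga} A. Gastel, \emph{Regularity issues for Cosserat continua and $p$--harmonic maps}, SIAM J. Math. Anal. 51 (2019), 4287--4310.

\bibitem[Ha]{Ha} R.~S. Hamilton, \emph{Non--singular solutions of the Ricci flow on three--manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.

\bibitem[HW]{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non--parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

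\bibitem[Jo]{Jo} J. Jost, \emph{Two--dimensional geometric variational problems}, Wiley, 1991.

\bibitem[La]{La} T. Lamm, \emph{Energy identity for approximations of harmonic maps from surfaces}, Trans. Amer. Math. Soc. 362 (2010), 4077--4097.

\bibitem[LW]{LW} Y. Li and Y. Wang, \emph{An example of $\alpha$--harmonic map sequence for which energy identity is not true}, arXiv:1303.2862.

\bibitem[MM]{MM} K. Mazowiecka and M. Mi\'skiewicz, \emph{Regularity of minimizing $p$--harmonic maps into spheres and sharp Kato inequality}, arXiv:2302.06738.

\bibitem[Mi]{Mi} J. Milnor, \emph{A unique decomposition theorem for $3$--manifolds}, Amer. J. Math. 84 (1962), 1--7.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem[Ok]{Ok} T. Okayasu, \emph{Regularity of minimizing harmonic maps into $S^4$, $S^5$ and symmetric spaces}, Math. Ann. 298 (1994), 193--205.

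\bibitem[Pa]{Pa} R.~S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966), 115--132.

\bibitem[Pe1]{Pe1} G. Perelman, \emph{Ricci flow with surgery on three--manifolds}, arXiv:math/0303109.

\bibitem[Pe2]{Pe2} G. Perelman, \emph{Finite extinction time for the solutions to the Ricci flow on certain three--manifolds}, arXiv:math/0307245.

\bibitem[QLKC]{QLKC} Z. Qin, Y. Liao, A. Khaitan, and B. Chow, \emph{A Lean formalization of the Hamilton--Perelman proof of the three--dimensional Poincar\'e conjecture}, arXiv:2609.33842.

\bibitem[SaU]{SaU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$--spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem[S]{S} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[St1]{St1} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

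\bibitem[St2]{St2} M. Struwe, \emph{Variational methods}, 4th ed., Springer, 2008.

\end{thebibliography}

\end{document}
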